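\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Slow dissipation by polynomially mixing flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A passive scalar with diffusivity $\kappa$, advected by an incompressible Lipschitz flow that mixes at rate $t^{-p}$, is known to dissipate in time $O(\kappa^{-2/(2+p)})$. Scaling suggests the shorter time $\kappa^{-1/(1+p)}$. We prove that the known exponent is optimal, for every $p>0$ and in every dimension $d\ge2$. It is attained by one flow that does not depend on $\kappa$, up to a logarithm when $d=2$. We also show that some additional regularity does not lower the exponent: in high dimensions it is attained, up to logarithms, by flows bounded in $C^m$ for any $m<1+2/p$. These examples use a flow with a short dissipation time to suppress the mixing produced by a second flow.
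\end{abstract}
\maketitle

\section{Introduction}

The concentration $\theta$ of a solute in an incompressible fluid with velocity $u$ satisfies
\begin{equation}\label{e:ad}
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta ,
\end{equation}
where $\kappa$ is the molecular diffusivity. We work on $\T^d=\R^d/\Z^d$. Diffusion alone homogenizes $\theta$ in a time of order $1/\kappa$. A mixing flow shortens this time by sending energy to high frequencies~\cite{CKRZ08}, and several authors have bounded the gain in terms of the mixing rate of the diffusionless equation~\cite{FI19,Fen19,CZDE20,Wei21,CIRS25}. In this paper we ask whether their bound can be improved for polynomial mixing rates, and show that it cannot.

\subsection{The dissipation time of polynomially mixing flows}

Let $\mathcal S^{u,\kappa}_{s,t}$ be the solution operator of~\eqref{e:ad} from time $s$ to time $t$, and let $\dot L^2$ be the space of mean-zero $L^2$ functions. We write $\norm\cdot$ for both the $L^2$ norm and the operator norm on $L^2$.

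\begin{definition}
The \emph{dissipation time} of a divergence-free field $u$ is
\[
\tau^*(u,\kappa)=\inf\bigl\{t\ge0:\ \norm{\mathcal S^{u,\kappa}_{s,s+t}}_{\dot L^2\to\dot L^2}\le\tfrac12\text{ for all }s\ge0\bigr\}.
\]
We say $u$ \emph{mixes with rate} $h$, a decreasing function, if
\[
\abs{\ip{\mathcal S^{u,0}_{s,s+t}f,g}}\le h(t)\norm{\nabla f}\norm{\nabla g}
\]
for all $s,t\ge0$ and all mean-zero $f,g\in H^1$. If $h(t)=C(1+t)^{-p}$ we call $u$ \emph{$p$-mixing}.
\end{definition}

The best general estimate is the following one, which in essence appears in~\cite{CZDE20,Fen19,CIRS25}.

\begin{proposition}\label{p:upper}
Let $u\in L^\infty([0,\infty);W^{1,\infty}(\T^d))$ be divergence free and mix with rate $h$. If $t\ge1$ and $h(t)\le\kappa t^2$, then $\tau^*(u,\kappa)\le Ct^2$, where $C$ depends only on $d$ and $\norm{\nabla u}_{L^\infty}$. In particular, if $u$ is $p$-mixing, then for small $\kappa$
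\begin{equation}\label{e:upper}
\tau^*(u,\kappa)\le C\kappa^{-2/(2+p)} .
\end{equation}
\end{proposition}

There are reasons to doubt that~\eqref{e:upper} is optimal. A $p$-mixing flow can hold a function at frequency $M$ only for a time of order $M^{2/p}$, while diffusion removes it in time $1/(\kappa M^2)$. Balancing these predicts the shorter dissipation time $\kappa^{-1/(1+p)}$. For shear flows with finitely degenerate critical points, the modes that are mixed dissipate faster still, in time $\kappa^{-1/(1+2p)}$ (see~\cite{BCZ17,Wei21}).

To our knowledge, no flow attaining~\eqref{e:upper} was known for any $p$. The closest work is that of Cooperman, Iyer, Rowan and Son~\cite{CIRS25}, who study the optimality of Proposition~\ref{p:upper} for exponential rates, a case we do not treat. Their slowly dissipating flows depend on $\kappa$, and either the Lipschitz norm or the mixing rate degenerates as $\kappa\to0$. They point out that this does not produce a single flow matching the upper bound.

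Our main result shows that the exponent in~\eqref{e:upper} is optimal, even among flows that are more regular than Lipschitz.

\begin{theorem}\label{t:smooth}
Let $p>0$, $1\le m<1+2/p$ and $d\ge4\lfloor p\rfloor+10$. There exist a divergence-free, $p$-mixing field $u\in L^\infty([0,\infty);C^m(\T^d))$ and $c>0$ such that, for all sufficiently small $\kappa$,
\[
\tau^*(u,\kappa)\ge c\,\kappa^{-2/(2+p)}\abs{\ln\kappa}^{-b},\qquad b=\frac4{2-(m-1)p}.
\]
\end{theorem}

For non-integer $m$, $C^m$ is the H\"older space. Thus a H\"older continuous gradient does not improve the exponent for any $p$, and a bound in $C^m$ does not improve it when $p<2/(m-1)$. In the Lipschitz class we can work in every dimension, and we obtain the exact order when $d\ge3$.

\begin{theorem}\label{t:lip}
Let $p>0$ and $d\ge2$. There exist a divergence-free, $p$-mixing field $u\in L^\infty([0,\infty);W^{1,\infty}(\T^d))$ and $c>0$ such that, for all sufficiently small~$\kappa$,
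\[
\tau^*(u,\kappa)\ge
\begin{cases}
c\,\kappa^{-2/(2+p)}&d\ge3,\\
c\,(\kappa\abs{\ln\kappa})^{-2/(2+p)}&d=2.
\end{cases}
\]
\end{theorem}

\begin{remark}
In both theorems $u$ is independent of $\kappa$, and the mixing estimate is uniform in the initial time. The flows are not periodic in time. We do not know whether~\eqref{e:upper} can be improved for steady or periodic flows, for flows bounded in $C^\infty$, or for $C^2$ flows in low dimensions.
\end{remark}

\subsection{Suppressing mixing by stirring}

Our construction has a parallel in the work of Feng, Feng, Iyer and Thiffeault~\cite{FFIT20} on the advective Cahn--Hilliard equation. They insert a flow with short dissipation time into Duhamel's formula, and show that it suppresses a competing effect, namely phase separation. They obtain such flows from mixing ones by a dichotomy on the time-averaged dissipation. We use this dichotomy and a similar Duhamel argument, but the effect we suppress is mixing itself.

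Consider a function of a coordinate $x_1$, and a weak flow that moves $x_1$ with speed $1/T$ in a direction determined by a second coordinate $x_2$. Without diffusion this mixes the function in time $T$. Now add a second flow with the following two properties. Its net effect on $(x_1,x_2)$ vanishes when $\kappa=0$, and it dissipates all dependence on $x_2$ in a time $L\ll T$ when $\kappa>0$. One gets such a flow by running a chaotic flow forward and then backward, as in the unmixing experiment of~\cite{Hel60}. With diffusion, $x_1$ performs a random walk and the function survives until time $T^2/L$. This is the mechanism of Taylor dispersion~\cite{Tay53}, and it produces the square in Proposition~\ref{p:upper}.

The main difficulty is to place this structure at frequency $T^{p/2}$ while mixing all lower frequencies at rate $t^{-p}$, from every initial time. For Theorem~\ref{t:smooth} we place it on a quotient of $\T^d$ whose fibers are well distributed. For Theorem~\ref{t:lip} we place it in a small cube.

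\subsection{Plan of the paper}

Section~\ref{s:uniform} contains the tools that give mixing estimates from every initial time. We prove Theorem~\ref{t:smooth} in Section~\ref{s:smooth} and Theorem~\ref{t:lip} in Section~\ref{s:lip}. The appendix recalls the proof of Proposition~\ref{p:upper}.

\section{Mixing estimates that are uniform in the initial time}\label{s:uniform}

Functions are complex valued, $e_k$ denotes the Fourier basis, and $\Pi$ is the projection onto constants. The constants $c,C$ may depend on $p,m,d$. We call $[i,i+1]$ the $i$-th \emph{step}. An \emph{interval} $I$ is a finite set of consecutive steps, and $U_I$ is the operator $\mathcal S^{u,0}$ across $I$. Since Lipschitz transport for one unit of time is bounded on $H^1$, the field $u$ is $p$-mixing provided
\begin{equation}\label{e:goal}
\abs{\ip{U_If,g}}\le C\ell^{-p}\norm{\nabla f}\norm{\nabla g},\qquad \ell=\abs I,
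\end{equation}
for all sufficiently long intervals and all mean-zero $f,g$.

We say an operator $Y$ with $\norm Y\le2$ is \emph{$\ell$-negligible} if $\abs{\ip{Ye_k,e_{k'}}}\le\ell^{-(d+1)p}$ whenever $0<\abs k,\abs{k'}\le\ell^p$. Such an operator satisfies~\eqref{e:goal} in place of $U_I$, as one sees by splitting $f$ and $g$ at frequency $\ell^p$. If $Y$ is random, Chebyshev's inequality gives
\begin{equation}\label{e:cheb}
\Prob(Y\text{ is not $\ell$-negligible})\le C\ell^{(4d+2)p}\sup_{k,k'\ne0}\E\abs{\ip{Ye_k,e_{k'}}}^2 .
\end{equation}
As in~\cite{DKK04,BCZG23}, we compute second moments through the two-point motion:
\begin{equation}\label{e:twopoint}
\E\abs{\ip{Yf,g}}^2=\ip{\E[Y\otimes\bar Y](f\otimes\bar f),\,g\otimes\bar g}.
\end{equation}
The expectation on the right factorizes over independent steps.

\subsection{Selecting a realization}

A union bound would give mixing constants that grow with the initial time. We avoid this by using the Lov\'asz local lemma.

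\begin{lemma}\label{l:select}
Let $\omega_0,\omega_1,\dots$ be independent random variables with values in compact metric spaces. Consider a family of open events $A$, each determined by $(\omega_i)_{i\in I_A}$ for an interval $I_A$, with no interval used more than twice. Suppose that for each $A$ there is a set $J_A\subseteq I_A$ with
\begin{equation}\label{e:lll}
\Prob(A\mid\omega_i,\ i\notin J_A)\le10^{-3}\abs{I_A}^{-3}e^{-\abs{J_A}/100}.
\end{equation}
Then some sequence $(\omega_i)$ avoids every $A$.
\end{lemma}

\begin{proof}
We use the lopsided local lemma (\cite{ES91}; see also~\cite[\S5.1]{AS16}). It states that finitely many events can all be avoided if there are numbers $x_A\in(0,1)$ and sets of events $\Gamma(A)$ with the following property: conditioned on avoiding any collection of events outside $\Gamma(A)$, the probability of $A$ is at most $x_A\prod_{A'\in\Gamma(A)}(1-x_{A'})$.

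Take $x_A=10^{-3}\abs{I_A}^{-3}$ and $\Gamma(A)=\{A':I_{A'}\cap J_A\ne\emptyset\}$. Each step lies in at most $\ell$ intervals of length $\ell$. Hence $\sum_{\Gamma(A)}x_{A'}\le\abs{J_A}/200$, and the product is at least $e^{-\abs{J_A}/100}$. Events outside $\Gamma(A)$ do not depend on $(\omega_i)_{i\in J_A}$, so~\eqref{e:lll} gives the required property. Every finite subfamily can therefore be avoided, and compactness finishes the proof.
\end{proof}

\subsection{Random shears}

Let $\phi_1,\phi_2\in\T$ and $\phi_3\in\T^2$ be independent and uniform. A \emph{random shear step} of amplitude $\Lambda$ is the following variant of Pierrehumbert's flow~\cite{Pie94} on $\T^2$. During the first half of a step, it successively performs the displacements
\[
(\Lambda\sin2\pi(z_2+\phi_1),0),\qquad(0,\Lambda\sin2\pi(z_1+\phi_2)),\qquad\phi_3 .
\]
It is at rest during the second half. Let $V$ be its transport operator, and $Q=\E[V\otimes V]$.

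\begin{lemma}\label{l:shear}
For every $\epsilon>0$ there is a $\Lambda$ such that $\norm{Q-\Pi\otimes\Pi}\le\epsilon$.
\end{lemma}

\begin{proof}
The random translation projects onto functions of the difference $w=z-z'$ of the two points, and commutes with the averaged shears $Q_1,Q_2$. Write $l$ for the frequency dual to $w$. On functions $e^{2\pi il_1w_1}\psi(w_2)$, the operator $Q_1$ is multiplication by the Bessel function $J_0(4\pi\Lambda l_1\sin\pi w_2)$. For $l_1\ne0$ and $\delta>0$, this has modulus at most $\delta$ off a set $E$ of measure at most $C_\delta/(\Lambda\abs{l_1})$.

Following the cone argument of~\cite{GG81}, let $P_1$ project onto the nonzero frequencies with $\abs{l_2}\le\abs{l_1}$, and $P_2$ onto the other nonzero frequencies. For fixed $l_1$, the Hilbert--Schmidt norm of $P_1\one_E$ is at most $(3\abs{l_1}\abs E)^{1/2}$. Hence $\norm{P_1Q_1}\le\delta+(3C_\delta/\Lambda)^{1/2}$, and the same bound holds for $\norm{P_2Q_2}$. The $Q_i$ are self-adjoint contractions and $Q_2Q_1-\Pi=Q_2(P_1+P_2)Q_1$, so the lemma follows.
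\end{proof}

We will use the point $z\in\T^2$ to drive translations in $\R^{d-2}$. Set
\begin{gather*}
G(z)=G_0\,(\cos2\pi z_1,\cos4\pi z_1,\dots,\cos2\pi(d-2)z_1),\\
\mu_\xi=e^{-2\pi i\xi\cdot G},\qquad a(\xi)=\int_{\T^2}\mu_\xi\,dz .
\end{gather*}
For $\xi\neq0$ the function $\xi\cdot G$ is a nonconstant trigonometric polynomial of bounded degree. By van der Corput's lemma we can fix $G_0$ so that
\begin{equation}\label{e:alarge}
\abs{a(\xi)}\le\tfrac14\qquad\text{for }\abs\xi\ge1 .
\end{equation}
Taylor expansion at $\xi=0$ and compactness give $c_0\in(0,1)$ and $C_0$ with
\begin{equation}\label{e:asmall}
\abs{a(\xi)}\le1-c_0\abs\xi^2,\qquad\norm{\mu_\xi-a(\xi)}_{H^2}\le C_0\abs\xi\qquad\text{for }\abs\xi\le1 .
\end{equation}
Given independent copies $V_i$ of $V$ and an interval $I=\{s,\dots,t\}$, define
\[
B^\xi_I=\mu_\xi V_t\,\mu_\xi V_{t-1}\cdots\mu_\xi V_s .
\]

\begin{lemma}\label{l:twist}
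There exist an amplitude, for which Lemma~\ref{l:shear} holds with some $\epsilon\le1/8$, and open events $A_I$, one for each interval, that satisfy~\eqref{e:lll} with $I_A=J_A=I$ and have the following property. If every $A_I$ is avoided, then for all $I$ and all $\abs\xi\le1$,
\begin{equation}\label{e:twist}
\norm{B^0_I-\Pi}_{H^2\to H^{-2}}\le2^{-\abs I},\qquad
\norm{B^\xi_I}_{H^2\to H^{-2}}\le Ce^{-c\abs\xi^2\abs I}.
\end{equation}
\end{lemma}

\begin{proof}
Put $V_i^\circ=V_i-\Pi$ and $X^\xi_I=V^\circ_t\mu_\xi V^\circ_{t-1}\cdots\mu_\xi V^\circ_s$. Fix $\delta\in(0,1/4)$ with $C_0^2\sum_{n\ge1}(2\delta)^n\le c_0/2$, and let
\[
A_I=\Bigl\{\sup_{\abs\xi\le1}\norm{X_I^\xi}_{H^2\to H^{-2}}>\delta^{\abs I}\Bigr\}.
\]
Since $\norm{\E[V^\circ\otimes V^\circ]}\le\epsilon$, summing~\eqref{e:twopoint} over Fourier modes gives
\[
\E\norm{X^\xi_I}^2_{H^2\to H^{-2}}\le C\epsilon^{\abs I}.
\]
The map $\xi\mapsto X_I^\xi$ is $C\abs I$-Lipschitz, so it suffices to test a net of $(C\abs I\delta^{-\abs I})^{d-2}$ points against the threshold $\delta^{\abs I}/2$. Thus $\Prob(A_I)\le(C\delta^{-d}\epsilon)^{\abs I}$ with $C$ independent of $\epsilon$. This implies~\eqref{e:lll} for small $\epsilon$.

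Suppose all $A_I$ are avoided. The first estimate holds because $X^0_I=B^0_I-\Pi$. For the second we use a renewal argument. Let $\rho=1-c_0\abs\xi^2/2$, $b_{i,i}=1$, and
\[
b_{i,j}=\ip{\mu_\xi V_{j-1}\mu_\xi\cdots V_{i+1}\mu_\xi,1}\qquad(i<j).
\]
Expand each $V_k$ as $\Pi+V_k^\circ$ and sort the terms by the last occurrence of $\Pi$. This gives
\[
b_{i,j}=a(\xi)\,b_{i,j-1}+\sum_{k=i}^{j-2}b_{i,k}\,\ip{X^\xi_{\{k+1,\dots,j-1\}}\mu_\xi,\bar\mu_\xi}.
\]
The operators $X^\xi$ annihilate constants and have mean-zero range. By~\eqref{e:asmall}, the inner product is therefore at most $C_0^2\abs\xi^2\delta^{j-k-1}$ in modulus. Since $\rho\ge1/2$, induction and the choice of $\delta$ give $\abs{b_{i,j}}\le\rho^{j-i}$.

Finally expand $\ip{B_I^\xi\psi,\psi'}$, and sort by the first and last occurrences of $\Pi$. We get
\[
\abs{\ip{B_I^\xi\psi,\psi'}}\le C\Bigl(\delta^{\abs I}+\sum_{s\le i\le j\le t}\delta^{i-s}\rho^{j-i}\delta^{t-j}\Bigr)\norm\psi_{H^2}\norm{\psi'}_{H^2}.
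\]
As $\delta\le\rho/2$, the expression in parentheses is at most $C\rho^{\abs I}$.
\end{proof}

Apply Lemma~\ref{l:select} to these events, and interpolate the first estimate in~\eqref{e:twist} with the trivial $L^2$ bound. Together with Proposition~\ref{p:upper}, this gives the following building block. (A smooth steady exponentially mixing flow on $\T^3$ is constructed in~\cite{JZ26}; we need a flow on $\T^2$ made of shears.)

\begin{corollary}\label{c:v}
There is a sequence of shear steps whose velocity $v$ mixes with rate $Ce^{-ct}$. Moreover, $\tau^*(v,\kappa')\le C\ln^2(2+1/\kappa')$ for all $\kappa'>0$.
\end{corollary}

\section{Slow dissipation by $C^m$ flows (Theorem~\ref{t:smooth})}\label{s:smooth}

Let $\sigma=m-1$, so that $\sigma p<2$. Let $n=\lfloor p\rfloor+2$, and fix $\nu$ with $1/(n-1)<\nu<1/p$. We write points of $\T^d$ as $(z,y)\in\T^2\times\T^{d-2}$, and note that $d-2\ge4n$. Frequencies in $y$ are denoted by $q$.

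\subsection{Construction of the flow}

We need long integer vectors whose directions are badly approximable.

\begin{lemma}\label{l:dioph}
For every $R\ge2$ there is a primitive $k\in\Z^n$ with $R\le\abs k\le CR$ and $\dist(q,\R k)\ge c\abs q^{-\nu}$ for all $q\in\Z^n\setminus\Z k$.
\end{lemma}

\begin{proof}
Take a prime $P\in[R,2R]$, and let $k=(P,k_2,\dots,k_n)$ with the $k_i$ independent and uniform in $\{1,\dots,P-1\}$. For $1\le a\le P/2$, the probability that $\dist(ak_i/P,\Z)\le ca^{-\nu}$ for every $i\ge2$ is at most $(4ca^{-\nu})^{n-1}$. These probabilities sum to less than $1$ for small $c$, so we can fix $k$ for which none of these events occurs. Now
\[
\sqrt2\,\dist(q,\R k)\ge\max_{i\ge2}\abs{q_i-q_1k_i/P}.
\]
If $P$ divides $q_1$, the right side is a nonzero integer. Otherwise $q_1\equiv\pm a$ modulo $P$ with $1\le a\le\min\{P/2,\abs q\}$, and the right side exceeds $ca^{-\nu}$.
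\end{proof}

Divide time into consecutive blocks. For each $j\ge j_0$, with $j_0$ large, there is a \emph{buffer} of length $4^j$ followed by a \emph{window} of length $4^j$. In the $j$-th window we set
\[
T=2^j,\qquad\lambda=C_1j^2 .
\]
By Corollary~\ref{c:v} we can fix $C_1$ so that $\lambda>3\tau^*(v,\kappa')$ whenever $\kappa'\ge(2T)^{-p-2}$.

Use Lemma~\ref{l:dioph} to choose $k_1,\dots,k_4\in\Z^{d-2}$, supported in four disjoint blocks of $n$ coordinates, with $\abs{k_1}=\abs{k_2}=M$, $\abs{k_3}=\abs{k_4}=N$ and
\[
T^{p/2}\le M\le CT^{p/2},\qquad \lambda^{p/(2-\sigma p)}\le N\le C\lambda^{p/(2-\sigma p)}.
\]
Let $L=\lambda N^\sigma$. Then
\begin{equation}\label{e:L}
L^p\le N^2,\qquad L\le Cj^{\,b}\le T .
\end{equation}
Let $W\subset\R^{d-2}$ be the orthogonal complement of $k_1,\dots,k_4$, and $P_W$ the orthogonal projection onto $W$. By Lemma~\ref{l:dioph}, each $q\in\Z^{d-2}$ satisfies
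\begin{equation}\label{e:dioph}
\text{either }\ q\in\Z k_1+\dots+\Z k_4,\ \text{ or }\ \abs{P_Wq}\ge c\abs q^{-\nu}.
\end{equation}
Define the measure-preserving map
\[
\Phi\colon\T^{d-2}\to\T^4,\qquad \Phi(y)=(k_1\cdot y,\dots,k_4\cdot y)=(x_1,x_2,\zeta_1,\zeta_2).
\]
A divergence-free field $w$ on $\T^4$ lifts to the divergence-free field
\[
\tilde w(y)=\sum_{i=1}^4w_i(\Phi(y))\,\frac{k_i}{\abs{k_i}^2}.
\]

Fix $g(\zeta)=g_0\cos2\pi\zeta_1$ with $J_0(2\pi g_0)=0$, so that $\int e^{\pm2\pi ig}\,d\zeta=0$. During the window, $w$ runs through cycles numbered $i=0,1,\dots$, and stops when the window ends. The $i$-th cycle has six parts, each of duration $L$.
\begin{enumerate}
\item The point $\zeta$ follows the flow of $v$ from time $i\lambda$ to time $(i+1)\lambda$, slowed down by the factor $N^\sigma$.
\item The coordinate $x_2$ moves with velocity $g(\zeta)/L$.
\item Part (1) is run backward.
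\item Part (1) is run forward again.
\item The coordinate $x_2$ moves with velocity $-g(\zeta)/L$.
\item The point $x$ follows the flow of $v$ from time $iL/T$ to time $(i+1)L/T$, slowed down by the factor $T$.
\end{enumerate}
Without diffusion, parts (2)--(5) cancel exactly. The $C^m$ norm of $\tilde w$ is at most $C$ in parts (1), (3) and (4). It is at most $CN^m/(LM)$ in parts (2) and (5), and at most $CM^\sigma/T$ in part (6). These are bounded uniformly in $j$, because $N$ grows like a power of $j$ and $\sigma p<2$.

In a buffer we set $W=\R^{d-2}$ and $w=0$. In every block the velocity is
\[
u=\bigl(v^\omega(t,z),\ \chi_0(t)P_WG(z)+\tilde w(t,y)\bigr).
\]
Here $v^\omega$ consists of independent random shear steps with the amplitude from Lemma~\ref{l:twist}. The function $\chi_0$ equals $0$ in the first half of each step and $2$ in the second half. The field $u$ is divergence free and bounded in $C^m$, uniformly in time and in $\omega$.

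The field $\tilde w$ is invariant under translations along $W$. Its transport operator $S_J$, across an interval $J$ within one block, therefore preserves each \emph{sector} of functions whose frequencies satisfy $P_Wq=\xi$. It also follows that
\begin{equation}\label{e:tensor}
U_J=B^\xi_J\otimes S_J\qquad\text{on the sector }P_Wq=\xi .
\end{equation}

\subsection{Proof of Theorem~\ref{t:smooth}}

The theorem rests on three lemmas, which we prove in the next subsection. The first says that diffusion suppresses the mixing in part (6).

\begin{lemma}\label{l:persist}
If $j$ is large and $(2T)^{-p-2}<\kappa\le T^{-p-2}$, then $\tau^*(u,\kappa)\ge cT^2/L$ for every $\omega$.
\end{lemma}

The second says that, without diffusion, functions of $\Phi(y)$ are mixed at the required rate.

\begin{lemma}\label{l:quotient}
If $J$ lies in a window and $f_1,f_2$ are mean-zero functions of $\Phi(y)$, then
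\[
\abs{\ip{S_Jf_1,f_2}}\le C\abs J^{-p}\norm{\nabla_yf_1}\norm{\nabla_yf_2}.
\]
\end{lemma}

The third concerns the modes that are mixed exponentially fast. For a given block, let $P_0$ project onto the mean-zero functions whose frequencies satisfy $q=0$ or $\abs{P_Wq}\ge1$. In a buffer, $P_0$ is the projection onto $\dot L^2$.

\begin{lemma}\label{l:moment}
If $J$ lies in one block, then for all $f_1,f_2\in L^2$,
\[
\E\abs{\ip{U_JP_0f_1,f_2}}^2\le2^{1-\abs J/2}\norm{f_1}^2\norm{f_2}^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Lemma~\ref{l:persist} and~\eqref{e:L} give the lower bound on $\tau^*$. It remains to choose $\omega$ so that~\eqref{e:goal} holds.

Let $I$ be an interval of large length $\ell$, and let $K$ be a large constant. If $I$ meets two windows, then at least $\ell/4$ of its steps lie in one buffer, because the block lengths grow geometrically. So one of the following holds.
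\begin{enumerate}
\item[(a)] $I$ contains $\lceil K\ln\ell\rceil$ consecutive steps of one buffer.
\item[(b)] $I$ consists of an interval $J$ in one window, preceded and followed by at most $K\ln\ell$ buffer steps.
\end{enumerate}
Let $J_A$ consist of $\lceil K\ln\ell\rceil$ consecutive steps of $I$, taken from the buffer in case (a) and from $J$ in case (b). Let $P_0$ be the projection belonging to that block. It commutes with every step in $I$, since buffer steps preserve each frequency $q$.

Let $A$ be the event that $U_IP_0$ is not $\ell$-negligible. By~\eqref{e:cheb} and Lemma~\ref{l:moment}, its probability given the steps outside $J_A$ is at most $C\ell^{(4d+2)p}2^{-\abs{J_A}/2}$. This satisfies~\eqref{e:lll} once $K$ and then $\ell$ are large. By Lemma~\ref{l:select} we can fix $\omega$ that avoids all these events, and all the events of Lemma~\ref{l:twist}.

In case (a) this proves~\eqref{e:goal}. In case (b), write $U_I=U^+U_JU^-$, where $U^\pm$ come from the buffers, and let $\xi=P_Wq$ with $W$ taken from the window. Put $\beta=\nu p/2<1/2$. We split $\dot L^2$ into the range of $P_0$, which is already handled, and three further subspaces. All four are invariant, and they are orthogonal in both $L^2$ and $H^1$.

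\emph{Frequencies with $\ell^{-\beta}\le\abs\xi<1$.} Consider Fourier modes of frequency at most $\ell^p$. The operators $U^-$ and $(U^+)^*$ last for at most $K\ln\ell$ steps and preserve $q$. They therefore send such a mode to $\psi(z)e_q(y)$ with $\norm\psi_{H^2}\le\ell^C$. By~\eqref{e:tensor} and~\eqref{e:twist}, the corresponding matrix entries of $U_I$ are at most $\ell^C\exp(-c\ell^{1-2\beta})$. Hence this part of $U_I$ is $\ell$-negligible for large $\ell$.

\emph{Frequencies with $0<\abs\xi<\ell^{-\beta}$.} By~\eqref{e:dioph} these satisfy $\abs q\ge c\ell^{p/2}$. So $\norm f\le C\ell^{-p/2}\norm{\nabla f}$ on this subspace, and~\eqref{e:goal} follows because $U_I$ is unitary.

\emph{Frequencies with $\xi=0$ and $q\ne0$.} For each $z$, these are mean-zero functions of $\Phi(y)$. Tensoring $S_J$ with the unitary operator $B_J^0$ does not affect the estimate in Lemma~\ref{l:quotient}. The operators $U^\pm$ preserve $\norm{\nabla_yf}$, and $\abs J\ge\ell/2$. This gives~\eqref{e:goal} and completes the proof.
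\end{proof}

\subsection{Persistence and mixing (Lemmas~\ref{l:persist}--\ref{l:moment})}

\begin{proof}[Proof of Lemma~\ref{l:persist}]
Let the $j$-th window begin at $t=0$. The function $\theta=F(t,\Phi(y))$ solves~\eqref{e:ad} if
\begin{equation}\label{e:quot}
\mathcal LF:=\partial_tF+w\cdot\nabla F-\kappa(M^2\Delta_x+N^2\Delta_\zeta)F=0 .
\end{equation}
Write $w=w^0+w^1$, where $w^1$ is the field in part (6). Let $\mathcal R_{s,t}$ be the solution operator of~\eqref{e:quot} with $w^0$ in place of $w$. It is a contraction, and it preserves each of the two spaces
\[
\mathcal H_\pm=\{e^{2\pi i(x_1\pm x_2)}\psi(\zeta):\psi\in L^2(\T^2)\}.
\]

We first show that $\mathcal R$ has a short dissipation time on $\mathcal H_\pm$. We ignore the term $\kappa M^2\Delta_x$, which only contributes a scalar factor at most $1$. After rescaling time, part (1) acts on $\psi$ by $\mathcal S^{v,\kappa'}_{i\lambda,(i+1)\lambda}$ with $\kappa'=\kappa N^{2+\sigma}\ge\kappa$. Part (3) acts by the adjoint. By the choice of $\lambda$, both operators are within $1/8$ of $\Pi$ in norm. By Duhamel's formula, part (2) sends $\psi=1$ to $e^{\mp2\pi ig}$, up to an $L^2$ error at most $C\kappa N^2L\le1/4$. Since $e^{\mp2\pi ig}$ has mean zero, parts (1)--(3) together have norm at most $1/8+1/4+1/8=1/2$. Hence, within the window,
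\begin{equation}\label{e:R}
\norm{\mathcal R_{s,t}}_{\mathcal H_\pm\to\mathcal H_\pm}\le2^{-\lfloor(t-s)/(12L)\rfloor}.
\end{equation}

We now treat $w^1$ as a perturbation. Since $v$ consists of sine shears and translations, the $x_1$ component of $w^1$ has the form
\[
w_1^1=\alpha_0(t)+\operatorname{Re}\bigl(\alpha_1(t)e^{2\pi ix_2}\bigr),
\]
and $\abs{w^1}\le C/T$. Define
\begin{gather*}
f=\exp2\pi i\Bigl(x_1-\int_0^t\alpha_0\,ds\Bigr),\qquad \varphi=2\pi i\,(w_1^1-\alpha_0)f,\\
\chi(t)=-\int_0^t\mathcal R_{s,t}\,\varphi(s)\,ds .
\end{gather*}
Then $\varphi\in\mathcal H_+\oplus\mathcal H_-$ and $\norm\varphi\le C/T$. So~\eqref{e:R} gives $\norm\chi+\norm{\nabla_x\chi}\le CL/T$. The field $w^0$ has no $x_1$ component, and thus
\[
\mathcal L(f+\chi)=4\pi^2\kappa M^2f+w^1\cdot\nabla_x\chi .
\]
As $\kappa M^2\le CT^{-2}$, the right side has norm at most $CL/T^2$. By Duhamel's formula, the solution of~\eqref{e:quot} with $F(0)=e^{2\pi ix_1}$ satisfies
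\[
\norm{F(t)}\ge1-\frac{CL}T-\frac{CLt}{T^2}\qquad\text{for }0\le t\le T^2 .
\]
This exceeds $1/2$ when $t\le cT^2/L$ and $j$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:quotient}]
Let $\ell=\abs J$. We work on $\T^4$, using
\[
\norm{\nabla_y(F\circ\Phi)}^2=M^2\norm{\nabla_xF}^2+N^2\norm{\nabla_\zeta F}^2 .
\]
The mean-zero functions split into those that depend only on $\zeta$ and those with zero $x$-average. The two subspaces are invariant, and orthogonal for both norms.

On the first subspace, $S_J$ is transport by $v$ between two times, possibly in reverse order. At time $t$ of the window, the clock of $v$ is within $\lambda$ of $\lambda t/(6L)$. If $\ell\ge24L$, the clock therefore advances by at least $\lambda\ell/(12L)\ge\ell/(12L)$. By Corollary~\ref{c:v}, the required estimate holds with the constant $CN^{-2}e^{-c\ell/L}$. By Poincar\'e's inequality the same is true when $\ell\le24L$. By~\eqref{e:L}, this constant is at most $CN^{-2}(L/\ell)^p\le C\ell^{-p}$.

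For the second subspace, note that parts (1)--(5) each commute with translations in $x$, and that their composition acts only on $\zeta$. Hence $S_J=S_3(S_2\otimes Z)S_1$. Here $S_1,S_3$ are unitary and preserve $\norm{\nabla_xF}$, the operator $Z$ is unitary in $\zeta$, and $S_2$ is transport in $x$ by $v$ for a time at least $(\ell/6-L)/T$. Since $L\le T$, we obtain the constant $CM^{-2}e^{-c\ell/T}\le CM^{-2}(T/\ell)^p\le C\ell^{-p}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:moment}]
By~\eqref{e:tensor}, the operator $\E[U_J\otimes\bar U_J]$ is a direct sum over pairs of sectors. On the pair $(\xi,\xi')$ it is a unitary operator in the $y$ variables tensored with $((\mu_\xi\otimes\bar\mu_{\xi'})Q)^{\abs J}$. If $\abs\xi\ge1$ or $\abs{\xi'}\ge1$, then Lemma~\ref{l:shear} and~\eqref{e:alarge} give
\[
\norm{Q(\mu_\xi\otimes\bar\mu_{\xi'})Q}\le\abs{a(\xi)a(\xi')}+2\epsilon\le\tfrac12 .
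\]
In the remaining case both factors have $q=0$ and mean zero in $z$, and $Q$ has norm at most $\epsilon$ there. The lemma now follows from~\eqref{e:twopoint}.
\end{proof}

\section{Slow dissipation by Lipschitz flows (Theorem~\ref{t:lip})}\label{s:lip}

Lipschitz flows can mix exponentially fast while leaving a small cube at rest, so we no longer need extra dimensions. They can also contain shears so fine that diffusion acts across them in one unit of time, so we no longer need to reverse a flow.

For $0<\rho\le1/8$ let $D_\rho=[-\rho,\rho]^d\subset\T^d$. Let $R_\rho f$ be the function that equals $f$ on $D_\rho$, and equals the average of $f$ over $D_\rho^c$ on $D_\rho^c$.

\begin{lemma}\label{l:stir}
For each $\rho\le 1/8$ there is a random divergence-free field on $[0,1]\times\T^d$ that vanishes on $D_\rho$, whose $L^\infty_tW^{1,\infty}_x$ norm is at most a dimensional constant, and whose transport operator $V$ satisfies
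\[
\norm{\E[V\otimes V]-R_\rho\otimes R_\rho}\le\tfrac12 .
\]
\end{lemma}

We call this field a \emph{$\rho$-stirring}, and prove the lemma at the end of the section. Let $V_J$ be the product of $\abs J$ independent $\rho$-stirrings. Since $V_J-R_\rho=V_J(1-R_\rho)$, the lemma and~\eqref{e:twopoint} give
\begin{equation}\label{e:stir}
\E\abs{\ip{(V_J-R_\rho)f,g}}^2\le2^{-\abs J}\norm f^2\norm g^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{t:lip}}

\begin{proof}
Divide time into consecutive windows of length $4^j$, for $j\ge j_0$. In the $j$-th window let
\[
T=2^j,\qquad r^2=\begin{cases}T^{-p}&d\ge3,\\ T^{-p}/j&d=2,\end{cases}\qquad \eta=\frac rT .
\]
If $\abs E\le(12r)^d$, then
\begin{equation}\label{e:sob}
\norm{\one_Ef}^2\le CT^{-p}\norm{\nabla f}^2\qquad\text{for all mean-zero }f .
\end{equation}
For $d\ge3$ this follows from the H\"older and Sobolev inequalities. For $d=2$, use $\norm f_{L^s}\le C\sqrt s\,\norm{\nabla f}$ with $s=\ln(1/r)$.

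Divide the window into phases of length $T$, in the repeating order $\mathsf B,\mathsf A_1,\mathsf B,\mathsf A_2$. In a $\mathsf B$ phase, every step is an independent $r$-stirring. In an $\mathsf A_i$ phase, every step is an independent $6r$-stirring, to which we add the field $(\partial_2\psi_i,-\partial_1\psi_i,0,\dots,0)$. Here
\[
\psi_1=3\eta^2\chi(x/r)\sin(x_2/\eta),\qquad\psi_2=-3\eta^2\chi(x/r)\cos(x_2/\eta),
\]
and $\chi\in C_c^\infty((-6,6)^d)$ equals $1$ on $[-5,5]^d$. The resulting field $u$ is uniformly Lipschitz.

\emph{Step 1: Slow dissipation.} We argue by an energy estimate, as in~\cite{CIRS25}. Given a small $\kappa$, choose $j$ with $c\eta^2\le\kappa\le\eta^2$. Let $f=f_0(x/r)$, where $f_0\in C_c^\infty((-1,1)^d)$ is a fixed nonzero function with mean zero. Let $\theta$ solve~\eqref{e:ad} with data $f$ at the start of the window, which we take to be $t=0$. Throughout the window,
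\[
u\cdot\nabla f=\partial_2(\psi\partial_1f)-\partial_1(\psi\partial_2f),
\]
where $\psi$ is $\psi_1$, $\psi_2$ or $0$. Hence
\[
\tfrac12\partial_t\norm{\theta-f}^2+\kappa\norm{\nabla(\theta-f)}^2\le(3\eta^2+\kappa)\norm{\nabla f}\norm{\nabla(\theta-f)},
\]
and so $\norm{\theta(t)-f}^2\le Ct\eta^2r^{-2}\norm f^2=CtT^{-2}\norm f^2$. Thus $\tau^*(u,\kappa)\ge cT^2$. Since $\kappa$ is comparable to $r^2/T^2$, this is the stated lower bound.

\emph{Step 2: Flushing the cube.} Write $D=D_r$ and $R=R_r$. Let $U_1,U_2$ be the transport operators across complete $\mathsf A_1$ and $\mathsf A_2$ phases. These phases move a point of $D$ in the $x_1$ direction, by $3r\cos(x_2/\eta)$ and $3r\sin(x_2/\eta)$ respectively. At least one of the two displacements exceeds $2r$ in modulus. Hence $\one_DU_2\one_DU_1\one_D=0$.

All of $R,U_1,U_2$ preserve $\dot L^2$, and $\norm{(R-\one_D)f}\le C\abs D^{1/2}\norm f$ for $f\in\dot L^2$. Replacing each $R$ by $\one_D$, from left to right, gives
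\begin{equation}\label{e:flush}
\norm{RU_2RU_1R}_{\dot L^2\to\dot L^2}\le C\abs D^{1/2}\le CT^{-p/2}.
\end{equation}

\emph{Step 3: Mixing.} Let $I$ be an interval of large length $\ell$. At least $\ell/3$ of its steps lie in one window. We use the parameters of that window, and note that $\ell\le3T^2$.

Suppose first that $\ell\le63T$. Then $I$ contains an interval $J$ within one phase, with $\abs J\ge\ell/63$. Let $\rho\in\{r,6r\}$ be the radius used in this phase, and write $U_I=U^+U_JU^-$. We have
\[
U_J=(V_J-R_\rho)+Z,\qquad Zf=U_J\one_{D_\rho}f+\frac{\one_{D_\rho^c}}{\abs{D_\rho^c}}\int_{D_\rho^c}f\,dx .
\]
For mean-zero $f',g'$ we have $\abs{\ip{Zf',g'}}\le2\norm{\one_{D_\rho}f'}\norm{\one_{D_\rho}g'}$. Take $f'=U^-f$ and $g'=(U^+)^*g$, which are rearrangements of $f$ and $g$. By~\eqref{e:sob}, the operator $U^+ZU^-$ satisfies~\eqref{e:goal}. Set $Y_I=U^+(V_J-R_\rho)U^-$ and $J_A=J$.

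Suppose next that $\ell>63T$. Then $I$ contains four complete periods $\mathsf B,\mathsf A_1,\mathsf B,\mathsf A_2$ followed by one more $\mathsf B$ phase. Let $U_I'$ be obtained from $U_I$ by replacing each of these nine $\mathsf B$ phases with $R$. Since $R^2=R$, estimate~\eqref{e:flush} shows that the norm of $U_I'$ on $\dot L^2$ is at most $CT^{-2p}\le C\ell^{-p}$. Set $Y_I=U_I-U_I'$, and let $J_A$ be the union of the nine phases. Then $Y_I$ is a telescoping sum of nine terms. In each term, a factor $V_J-R$ with $\abs J=T$ stands between contractions that are independent of it.

In both cases, let $A$ be the event that $Y_I$ is not $\ell$-negligible. By~\eqref{e:cheb} and~\eqref{e:stir}, its probability given the steps outside $J_A$ is at most $C\ell^{(4d+2)p}2^{-\abs{J_A}/9}$. As $\abs{J_A}\ge c\sqrt\ell$, this satisfies~\eqref{e:lll} for large $\ell$.

The divergence-free fields on one step that vanish on $D_\rho$ and obey a fixed Lipschitz bound form a compact metric space in the weak-$*$ topology. Flow maps depend continuously on the field, so the events $A$ are open. Lemma~\ref{l:select} now provides a realization satisfying~\eqref{e:goal}.
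\end{proof}

\subsection{Stirring outside a cube (Lemma~\ref{l:stir})}

For a set $E$, let $f_E$ be the average of $f$ over $E$, and let $\mathcal V_E(f)=\int_E\abs{f-f_E}^2$. For a random measure-preserving map $\Psi$ and a function $F$ of two points, define
\[
\mathcal E_\Psi(F)=\E\iint\abs{F(\Psi x,\Psi y)-F(x,y)}^2\,dx\,dy .
\]

\begin{proof}[Proof of Lemma~\ref{l:stir}]
\emph{Step 1: One ball.} Let $B$ be the unit ball in $\R^d$. We construct a random divergence-free field, bounded in $C^1$ and supported in a ball $KB$, whose time-one map $\Psi$ satisfies
\begin{equation}\label{e:local}
\int_{\R^d}\mathcal V_B(F(\cdot,y))\,dy\le C\mathcal E_\Psi(F).
\end{equation}
With probability $1/2$, the field is supported in $4B$, and on $3B$ it equals a uniform random vector in $2B$. For $x\in B$ and $y\notin4B$, the point $\Psi x$ then has density at least $c$ on $B$, while $\Psi y=y$. This bounds the part of the integral with $y\notin4B$.

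With probability $1/2$, the map $\Psi$ equals $x\mapsto gx+x_0$ on $12B$. Here $x_0$ is uniform in $50B$, and $g$ is independent and Haar distributed on $\{g\in SL_d(\R):\norm g,\norm{g^{-1}}<10\}$. Such maps are obtained by cutting off the stream matrices of affine divergence-free fields. For $i\ge0$ let
\[
E_i=\{(x,y):x\in4B,\ 2^{2-i}<\abs{y-x}\le2^{3-i}\}.
\]
The group $SL_d(\R)$ acts transitively on nonzero vectors. By scaling and compactness, the image of any pair in $E_i\cup E_{i+1}$ therefore has density at least $c/\abs{E_i}$ on $E_i\cup E_{i+1}$. It follows that $\sum_i\mathcal V_{E_i\cup E_{i+1}}(F)\le C\mathcal E_\Psi(F)$.

Since $\abs{E_{i+1}}=2^{-d}\abs{E_i}$, the numbers $a_i=\abs{E_i}^{1/2}\abs{F_{E_i}-F_{E_0}}$ satisfy
\[
a_0=0,\qquad a_{i+1}\le2^{-d/2}a_i+C\,\mathcal V_{E_i\cup E_{i+1}}(F)^{1/2}.
\]
Thus $\sum a_i^2\le C\mathcal E_\Psi(F)$, and so $\int_{4B\times4B}\abs{F-F_{E_0}}^2\le C\mathcal E_\Psi(F)$. This bounds the rest of the integral in~\eqref{e:local}.

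\emph{Step 2: A Whitney cover.} The set $\Omega=(-\frac12,\frac12)^d\setminus D_\rho$ is a John domain, with a constant independent of $\rho\le1/8$. We use the following consequence of Boman's chain condition (see~\cite{IN85,Chu93}). A John domain $\Omega$ has a Whitney cover by balls $B_i$ such that $KB_i\subset\Omega$, each $KB_i$ meets at most $C$ of the others, and
\begin{equation}\label{e:boman}
\mathcal V_\Omega(f)\le C\sum_i\mathcal V_{B_i}(f),
\end{equation}
where $C$ depends only on $d$, $K$ and the John constant.

Sort the balls into a bounded number of classes, within each of which the $KB_i$ are disjoint. Choose one class uniformly at random. Activate each ball of this class independently with probability $1/2$, and in each active ball run an independent rescaled copy $\Psi_i$ of the flow from Step 1. Rescaling preserves both the Lipschitz bound and~\eqref{e:local}. Call the resulting map $\Psi$.

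A given pair $(x,y)$ is affected by at most two balls of a class. Each of these is the only active one among them with probability at least $1/4$. Hence $\sum_i\mathcal E_{\Psi_i}(F)\le C\mathcal E_\Psi(F)$. Combining this with~\eqref{e:local} and~\eqref{e:boman}, in each of the two variables, gives
\[
\norm{F-(R_\rho\otimes R_\rho)F}^2\le\int\mathcal V_\Omega(F(\cdot,y))\,dy+\int\mathcal V_\Omega(F(x,\cdot))\,dx\le C\mathcal E_\Psi(F).
\]

\emph{Step 3: The spectral gap.} Use $\Psi$, $\Psi^{-1}$ and the identity with probabilities $\frac14$, $\frac14$ and $\frac12$. The resulting two-point operator $Q$ is self-adjoint and nonnegative. It fixes the range of $R_\rho\otimes R_\rho$, and $\ip{(1-Q)F,F}=\frac14\mathcal E_\Psi(F)$. Therefore $\norm{Q-R_\rho\otimes R_\rho}\le1-c$. Running a bounded number of independent copies within one unit of time reduces this to $1/2$.
\end{proof}

\appendix
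\section{The upper bound on the dissipation time}

We include the known proof of Proposition~\ref{p:upper} because Corollary~\ref{c:v} relies on it. The argument is the dichotomy of~\cite{FFIT20} (see also~\cite{CIRS25}). Either the time-averaged dissipation is large, or the solution stays close to a solution of the transport equation and is mixed.

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Let $\theta$ be a mean-zero solution of~\eqref{e:ad} with $\norm{\theta(s)}=1$, and set
\[
\mathcal D=\kappa\int_s^{s+3t}\norm{\nabla\theta}^2\,dt',\qquad\text{so that}\qquad\norm{\theta(s+3t)}^2=1-2\mathcal D .
\]
Choose $s_1\in[s,s+t]$ and $s_2\in[s+2t,s+3t]$ with $\kappa\norm{\nabla\theta(s_i)}^2\le\mathcal D/t$. The inequality
\[
\tfrac12\partial_t\norm{\nabla\theta}^2+\kappa\norm{\Delta\theta}^2\le C\norm{\nabla\theta}^2
\]
gives $\kappa^2\int_{s_1}^{s_2}\norm{\Delta\theta}^2\,dt'\le C\mathcal D$. By Duhamel's formula and the Cauchy--Schwarz inequality,
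\[
\norm{\theta(s_2)-\mathcal S^{u,0}_{s_1,s_2}\theta(s_1)}\le C\sqrt{t\mathcal D}.
\]
Pairing this difference with $\theta(s_2)$, and using the mixing estimate, we obtain
\[
1-2\mathcal D\le\norm{\theta(s_2)}^2\le\frac{h(t)\mathcal D}{\kappa t}+C\sqrt{t\mathcal D}\le t\mathcal D+C\sqrt{t\mathcal D}.
\]
Hence $\mathcal D\ge c/t$. The energy thus loses a fraction $c/t$ in every time interval of length $3t$, and $\tau^*(u,\kappa)\le Ct^2$. Taking $t=C\kappa^{-1/(2+p)}$ gives~\eqref{e:upper}.
\end{proof}

\begin{thebibliography}{CKRZ08}

\bibitem[AS16]{AS16} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem[BCZ17]{BCZ17} J.~Bedrossian and M.~Coti Zelati. Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows. \emph{Arch. Ration. Mech. Anal.}, 224, 2017.

\bibitem[BCZG23]{BCZG23} A.~Blumenthal, M.~Coti Zelati, and R.~S. Gvalani. Exponential mixing for random dynamical systems and an example of Pierrehumbert. \emph{Ann. Probab.}, 51, 2023.

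\bibitem[Chu93]{Chu93} S.-K. Chua. Weighted Sobolev inequalities on domains satisfying the chain condition. \emph{Proc. Amer. Math. Soc.}, 117, 1993.

\bibitem[CIRS25]{CIRS25} W.~Cooperman, G.~Iyer, K.~Rowan, and S.~Son. Exponentially mixing flows with slow enhanced dissipation, 2025. arXiv:2507.21305.

\bibitem[CKRZ08]{CKRZ08} P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v s. Diffusion and mixing in fluid flow. \emph{Ann. of Math. (2)}, 168, 2008.

\bibitem[CZDE20]{CZDE20} M.~Coti Zelati, M.~G. Delgadino, and T.~M. Elgindi. On the relation between enhanced dissipation timescales and mixing rates. \emph{Comm. Pure Appl. Math.}, 73, 2020.

\bibitem[DKK04]{DKK04} D.~Dolgopyat, V.~Kaloshin, and L.~Koralov. Sample path properties of the stochastic flows. \emph{Ann. Probab.}, 32, 2004.

\bibitem[ES91]{ES91} P.~Erd\H os and J.~Spencer. Lopsided Lov\'asz local lemma and Latin transversals. \emph{Discrete Appl. Math.}, 30, 1991.

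\bibitem[Fen19]{Fen19} Y.~Feng. \emph{Dissipation enhancement by mixing}. Ph.D. thesis, Carnegie Mellon University, 2019.

\bibitem[FFIT20]{FFIT20} Y.~Feng, Y.~Feng, G.~Iyer, and J.-L. Thiffeault. Phase separation in the advective Cahn--Hilliard equation. \emph{J. Nonlinear Sci.}, 30, 2020. arXiv:1912.12714.

\bibitem[FI19]{FI19} Y.~Feng and G.~Iyer. Dissipation enhancement by mixing. \emph{Nonlinearity}, 32, 2019.

\bibitem[GG81]{GG81} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. System Sci.}, 22, 1981.

\bibitem[Hel60]{Hel60} J.~P. Heller. An unmixing demonstration. \emph{Amer. J. Phys.}, 28, 1960.

\bibitem[IN85]{IN85} T.~Iwaniec and C.~A. Nolder. Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\R^n$. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 10, 1985.

\bibitem[JZ26]{JZ26} N.~Jiang and W.~Zhang. A smooth autonomous flow with exponential mixing on the three-torus, 2026. arXiv:2610.15717.

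\bibitem[Pie94]{Pie94} R.~Pierrehumbert. Tracer microstructure in the large-eddy dominated regime. \emph{Chaos Solitons Fractals}, 4, 1994.

\bibitem[Tay53]{Tay53} G.~I. Taylor. Dispersion of soluble matter in solvent flowing slowly through a tube. \emph{Proc. Roy. Soc. London Ser. A}, 219, 1953.

\bibitem[Wei21]{Wei21} D.~Wei. Diffusion and mixing in fluid flow via the resolvent estimate. \emph{Sci. China Math.}, 64, 2021.

\end{thebibliography}
\end{document}
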